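\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Umt}{U(1)_{L_\mu-L_\tau}}
\newcommand{\Ts}{T_{\mathrm{sph}}}
\newcommand{\GeV}{~\mathrm{GeV}}
\newcommand{\eV}{~\mathrm{eV}}
\newcommand{\meV}{~\mathrm{meV}}
\allowdisplaybreaks[1]

\title{\bf Flavored-Majoron Leptogenesis with GeV-Scale Right-Handed
Neutrinos in Gauged $\Umt$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existing model of majoron-driven leptogenesis in the $\Umt$ symmetric
phase requires $\sum_i m_i\gtrsim0.117\eV$, which is disfavored by cosmological
data, and its estimated efficiency falls as the cube of the right-handed
neutrino mass below about $20\GeV$. We remove both limitations. Replacing
global $B-L$ by $B+L_e-2L_\mu-2L_\tau$ and adding one singlet scalar, we obtain
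a model that still predicts the neutrino mass scale and all three CP phases,
but with $\sum_i m_i\simeq0.066\eV$. We then solve its Boltzmann equations
analytically, including the interactions of the $\Umt$ breaking scalars. These
transmit the majoron rotation to the right-handed neutrinos at temperatures far
above their masses, and the baryon asymmetry becomes linear in those masses.
For masses of $2$--$7\GeV$ it can exceed the equilibrium value at sphaleron
freeze-out, the maximum in earlier treatments of this mass range, by a factor
of about $170$. The majoron accounts for dark matter at the same parameter
point.
\end{abstract}

\section{Introduction}

Right-handed neutrinos can explain both the small neutrino masses, through the
seesaw mechanism~\cite{seesaw}, and the baryon asymmetry of the universe,
through leptogenesis~\cite{FY}. A gauged $\Umt$ symmetry~\cite{mutau} makes
this framework predictive. In the minimal model the Dirac mass matrix is
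diagonal and two entries of the Majorana mass matrix vanish, so that oscillation
data fix the lightest neutrino mass and the three CP phases~\cite{AHK,AHN}.

If $\Umt$ is broken below the electroweak scale, it is restored while sphalerons
are active, and the CP violation needed for ordinary leptogenesis is
absent~\cite{EIM}. Wada~\cite{Wada} solved this problem without losing the
predictions, by using a rotating majoron of global $U(1)_{B-L}$. That work builds
on spontaneous baryogenesis~\cite{spont} in the form proposed by Chun and
Jung~\cite{CJ}. The majoron becomes dark matter through kinetic
misalignment~\cite{KMM}.

The result of Ref.~\cite{Wada} has two limitations. First, it gives
$\sum_i m_i=0.117\eV$, or $m_1\simeq0.029\eV$, even with $\theta_{23}$ at the
edge of its $3\sigma$ range. Newer oscillation data raise the sum to about
$0.15\eV$~\cite{SZ}. In contrast, DESI and CMB data bound the lightest mass by
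$0.023\eV$ at 95\% C.L.\ in $\Lambda$CDM~\cite{DESI}. This tension, and loop
corrections to the underlying mass structure, are studied in Ref.~\cite{Ibe}.
The recent scalar-assisted scenario~\cite{SZ} has the same heavy spectrum in
its predictive version. Its general version, like other low-scale
scenarios~\cite{EIM,BDM}, gives up the predictions.

Second, the asymmetry in Refs.~\cite{Wada,CJ} is produced by inverse decays. For
right-handed neutrino masses $M$ below about a TeV, it is at most the equilibrium
value at the sphaleron freeze-out temperature $\Ts\simeq130\GeV$. For
$M\lesssim20\GeV$ it is suppressed further, in proportion to $(M/\Ts)^3$.
Later developments of the mechanism can be found in Ref.~\cite{later}.

In this work we remove both limitations. We let the global symmetry depend on
flavor, which moves the two zeros of the Majorana mass matrix to positions that
give a hierarchical spectrum. We also include the interactions of the $\Umt$
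breaking scalars in the Boltzmann equations, an effect left aside in
Ref.~\cite{Wada}. They shift the production of the asymmetry to much higher
temperatures, where the majoron rotates faster. Our main result is the closed
formula~\eqref{eq:main}.

Several ingredients are known. The textures we obtain are the patterns $A_1$ and
$A_2$ of Ref.~\cite{FGM}, the only two-zero textures of the light neutrino mass
matrix that remain consistent with cosmology~\cite{DGT}. Zeros of the inverse mass
matrix, and their origin in Abelian symmetries, are discussed in
Refs.~\cite{AHK,inverse}. Freeze-in from a rotating field through small neutrino
Yukawa couplings has been studied for the QCD axion~\cite{BCHP} and for Dirac
neutrinos~\cite{Dirac}, and Ref.~\cite{BCHP} is the closest to our mechanism. To
our knowledge, the model below, the production driven by the $\Umt$ breaking
sector, and its analytic solution are new.

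Section~\ref{sec:model} presents the model and its neutrino predictions.
Section~\ref{sec:LG} evaluates the baryon asymmetry and the dark matter
abundance, and Sec.~\ref{sec:results} examines a benchmark point and its
constraints. The Boltzmann equations and rates are derived in
Appendix~\ref{app}.

\section{Model}
\label{sec:model}

We add to the Standard Model (SM) three right-handed neutrinos $N_\alpha$, three
singlet scalars $\sigma_\mu,\sigma_\tau,\sigma_2$ that break $\Umt$, and a singlet
scalar $\Phi$ that breaks a global $U(1)_X$ at a high scale $f$. The charges are
listed in Table~\ref{tab:charges}. On the fermions,
$X=B+L_e-2L_\mu-2L_\tau$, which has no electroweak anomaly because
$3+1-2-2=0$. We call its Nambu--Goldstone boson $\chi$ the majoron.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|cccc|cc}
\hline
 & $\ell_e,e_R,N_e$ & $\ell_\mu,\mu_R,N_\mu$ & $\ell_\tau,\tau_R,N_\tau$
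 & $\sigma_\mu$ & $\sigma_\tau$ & $\sigma_2$ & $\Phi$ & quarks & $H$\\
\hline
$L_\mu-L_\tau$ & $0$ & $+1$ & $-1$ & $+1$ & $-1$ & $+2$ & $0$ & $0$ & $0$\\
$X$ & $+1$ & $-2$ & $-2$ & $-1$ & $-1$ & $-4$ & $+2$ & $+1/3$ & $0$\\
\hline
\end{tabular}
\caption{Gauge and global charges.}
\label{tab:charges}
\end{table}

The gauge symmetry makes the charged lepton and Dirac Yukawa couplings diagonal.
The bilinears $N^c_\alpha N^c_\beta$ have the charges
\[
ee:(0,-2),\quad e\mu:(-1,1),\quad e\tau:(1,1),\quad
\mu\mu:(-2,4),\quad \mu\tau:(0,4),\quad \tau\tau:(2,4).
\]
No scalar or conjugate scalar compensates the last two. In two-component
notation, the most general renormalizable Yukawa couplings of $N_\alpha$ are
therefore
\begin{align}
{\cal L}_N={}&-\sum_\alpha\lambda_\alpha N^c_\alpha(\ell_\alpha\cdot H)
-\tfrac12h_{ee}\Phi N^c_eN^c_e-\tfrac12h_{\mu\mu}\sigma_2N^c_\mu N^c_\mu\nonumber\\
&-h_{e\mu}\sigma_\mu N^c_eN^c_\mu-h_{e\tau}\sigma_\tau N^c_eN^c_\tau+\text{h.c.}
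\label{eq:L}
\end{align}

Next, consider a scalar monomial with net powers $(p,a,b,c)$ of
$(\Phi,\sigma_\mu,\sigma_\tau,\sigma_2)$, where conjugate fields count negatively.
Invariance requires $b=a+2c$ and $p=a+3c$. The only nonzero solutions with
$|p|+|a|+|b|+|c|\le4$ are $\pm(1,-2,0,1)$ and $\pm(1,1,1,0)$. The potential thus
has exactly two phase-dependent terms,
\begin{equation}
V\supset-\frac{\sqrt2\,\Phi}{f}
\left(A\,\sigma_2\sigma_\mu^{*2}+m_0^2\,\sigma_\mu\sigma_\tau\right)+\text{h.c.},
\label{eq:Vphase}
\end{equation}
where $A$ and $m_0^2$ can be made positive. Following Ref.~\cite{Wada}, we take
$V(\Phi)=\kappa^2(|\Phi|^2-f^2/2)^2$, with radial mass $m_S=\sqrt2\kappa f$. A
small explicit breaking of $U(1)_X$ gives the majoron a mass $m_\chi$.

For definiteness we choose the phase-independent terms so that, at
$\Phi=f/\sqrt2$,
\begin{equation}
V_\sigma=\zeta(|\sigma_\tau|^2-u^2)^2+\zeta(|\sigma_2|^2-u^2)^2
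+m_0^2|\sigma_\mu-\sigma_\tau^*|^2+\frac Au|\sigma_\mu^2-u\sigma_2|^2 .
\label{eq:V}
\end{equation}
This sum of squares vanishes only on the gauge orbit of
$\sigma_\mu=\sigma_\tau=\sigma_2=u$. Hence $\Umt$ breaking leaves no additional
massless scalar and no degenerate vacua, and the gauge boson mass is
$m_{Z'}=\sqrt{12}\,g'u$. The leading thermal correction is
$\sum_ac_aT^2|\sigma_a|^2$, where, for small $g'$,
\begin{equation}
c_\mu=\frac{A}{3u}+\frac{|h_{e\mu}|^2}{12},\qquad
c_\tau=\frac\zeta3+\frac{|h_{e\tau}|^2}{12},\qquad
c_2=\frac\zeta3+\frac{|h_{\mu\mu}|^2}{24}.
\label{eq:c}
\end{equation}
For $T>\sqrt6\,u$ it outweighs the negative quadratic parts of the first two
squares, so the origin is the global minimum. We take $\sqrt6\,u<\Ts$, so that
leptogenesis occurs entirely in the symmetric phase.

In the vacuum, ${\cal M}_D=\mathrm{diag}(\lambda_\alpha)\,v/\sqrt2$ with
$v=246\GeV$, and
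\begin{equation}
{\cal M}_R=\begin{pmatrix}M_{ee}&M_{e\mu}&M_{e\tau}\\
M_{e\mu}&M_{\mu\mu}&0\\ M_{e\tau}&0&0\end{pmatrix},
\label{eq:MR}
\end{equation}
where $M_{ee}=h_{ee}f/\sqrt2$ and $M_{\alpha\beta}=h_{\alpha\beta}u$ otherwise. The
$ee$ and $e\mu$ cofactors vanish, so the seesaw matrix
${\cal M}_\nu=-{\cal M}_D{\cal M}_R^{-1}{\cal M}_D$ has the texture $A_1$:
\begin{equation}
({\cal M}_\nu)_{ee}=({\cal M}_\nu)_{e\mu}=0 .
\end{equation}
Conversely, every invertible symmetric matrix with these zeros has an inverse of
the form~\eqref{eq:MR}. Loop corrections have relative size $|h|^2/16\pi^2$, about
$10^{-4}$ for the couplings used below.

The consequences of this texture are known~\cite{FGM,DGT}, and we recall them in
a compact form. Let $U^T{\cal M}_\nu U=\mathrm{diag}(m_i)$, with $U$ in the standard
parametrization. The first column of $U^T{\cal M}_\nu=\mathrm{diag}(m_i)U^\dagger$
reads
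\begin{equation}
m_iU_{ei}^*=({\cal M}_\nu)_{e\tau}U_{\tau i},\qquad i=1,2,3.
\label{eq:col}
\end{equation}
Summing the squared moduli gives
$|({\cal M}_\nu)_{e\tau}|^2=\sum_im_i^2|U_{ei}|^2=:m_\beta^2$. The case $i=3$ gives
$m_\beta^2=rm_3^2$ with $r:=\tan^2\theta_{13}/c_{23}^2\ll1$, which requires normal
ordering. Together with the case $i=1$, this yields
\begin{align}
m_1^2&=\frac{(r-s_{13}^2)\Delta m^2_{31}-s_{12}^2c_{13}^2\Delta m^2_{21}}{1-r},\\
\cos\delta&=\frac{s_{12}^2s_{23}^2+c_{12}^2c_{23}^2s_{13}^2
-c_{12}^2c_{13}^2\,m_1^2/m_\beta^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}} .
\end{align}
The phases of Eq.~\eqref{eq:col} then fix both Majorana phases. The model thus
makes as many predictions as that of Ref.~\cite{Wada}.

We use the NuFIT~6.1 best fit with atmospheric data~\cite{nufit}:
$\theta_{12}=33.76^\circ$, $\theta_{13}=8.62^\circ$, $\theta_{23}=43.29^\circ$,
$\Delta m^2_{21}=7.537\times10^{-5}\eV^2$ and
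$\Delta m^2_{31}=2.511\times10^{-3}\eV^2$. It gives
\begin{equation}
(m_1,m_2,m_3)=(5.6,\,10.3,\,50.4)\meV,\qquad \sum_im_i=0.066\eV,\qquad
\cos\delta=-0.54 .
\label{eq:pred}
\end{equation}
The solution $\delta\simeq237^\circ$ lies well inside the allowed range. Inverting
the seesaw formula, we find
\begin{equation}
|M_{\alpha\beta}|=\frac{\lambda_\alpha\lambda_\beta v^2}{2}\times
(93,\,83,\,95,\,38)\eV^{-1}\quad\text{for }\alpha\beta=(ee,\,e\mu,\,e\tau,\,\mu\mu).
\label{eq:Mnum}
\end{equation}
With the other inputs fixed, $|\cos\delta|\le1$ requires
$\theta_{23}\lesssim46^\circ$. The mirror model, with $\mu\leftrightarrow\tau$, gives
the texture $A_2$ and covers $\theta_{23}\gtrsim44^\circ$. Over the $3\sigma$ range of
$\theta_{23}$ the two models give $\sum_im_i=0.065$--$0.068\eV$.

The additional scalar cannot be avoided, as long as Eq.~\eqref{eq:MR} is enforced
by Abelian symmetries acting on renormalizable couplings. The entry $M_{\mu\mu}$
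needs a scalar of gauge charge two. Suppose that a single scalar $\sigma$ of charge
one generated both $M_{e\mu}$ and $M_{e\tau}$. Multiplying the invariants
$\sigma N_e^cN_\mu^c$ and $\sigma^*N_e^cN_\tau^c$ shows that $N^c_eN^c_e$ and
$N^c_\mu N^c_\tau$ have opposite charges under every symmetry. The conjugate of the
field or bare mass that generates $M_{ee}$ would then generate $M_{\mu\tau}$. Three
gauge-charged scalars are therefore necessary, and $\Phi$ must be a fourth field
because $f\gg u$.

\section{Leptogenesis driven by majoron rotation}
\label{sec:LG}

\subsection{Brief overview}

We write $\Phi=Re^{-i\Theta}/\sqrt2$. As in Ref.~\cite{CJ}, we take the yield of the
rotation,
\begin{equation}
Y_\Theta:=R^2\dot\Theta/s ,
\end{equation}
as an input and assume that radial oscillations have been damped. Here $s$ is the
entropy density. The yield is conserved up to a fraction of order $T^2/R^2$ held
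by the plasma. We first set $R=f$ and relax this afterwards. We assume radiation
domination and no initial asymmetry in the plasma. The Hubble rate is $H=T^2/M_0$,
with $M_0=6.66\times10^{17}\GeV$ for $g_*=122$.

We define
\begin{equation}
z:=\frac{\Ts}{T},\qquad w:=\frac{Y_\Theta\Ts^2}{6f^2},\qquad
\text{so that}\qquad\frac{\dot\Theta T^2}{6s}=\frac{w}{z^2}.
\end{equation}
The result of Ref.~\cite{Wada} is the equilibrium value $|Y_B|=\frac{14}{11}|w|$. We
measure the efficiency $\eta$ relative to it:
\begin{equation}
|Y_B|=:\eta\times\tfrac{14}{11}|w| .
\label{eq:eta}
\end{equation}
When inverse decays are out of equilibrium at $\Ts$, Ref.~\cite{CJ} finds
\begin{equation}
\eta_{\rm ID}\simeq10\left(\frac{\tilde m}{0.05\eV}\right)
\left(\frac{M}{\Ts}\right)^3,\qquad \tilde m:=\frac{\lambda^2v^2}{2M}.
\label{eq:ID}
\end{equation}
One power of $M$ comes from $\lambda^2$. The other two arise because the same
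reaction must also involve the Majorana mass in order to feel the rotation.

In our model two different reactions share these tasks. Reactions within the
\emph{singlet sector}, made of $N_\alpha$ and $\sigma_a$, feel the rotation and are not
suppressed by $\lambda^2$. Below a temperature $T_1\gg\Ts$ they give $N_\alpha$ chemical
potentials of order $\dot\Theta$. The Dirac Yukawa couplings then pass the asymmetry
to the SM at a rate of order $\lambda^2T$, with no mass insertion. The fraction
transferred per Hubble time scales as $1/T$, while the available asymmetry $w/z^2$
scales as $T^2$. Production is therefore dominated by $T\sim T_1$. For light
right-handed neutrinos the Dirac couplings are too weak to erase this asymmetry
before $\Ts$.

\subsection{Evaluation of baryon asymmetry and dark matter abundance}

We begin with the singlet sector. Its fast reactions come from
$h_{e\mu}$, $h_{e\tau}$, $h_{\mu\mu}$ and the quartic couplings. Let $\xi_\alpha$ be the
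chemical potential of $N_\alpha$. These reactions impose
\begin{equation}
\mu_{\sigma_\mu}=\xi_e+\xi_\mu,\qquad\mu_{\sigma_\tau}=\xi_e+\xi_\tau,\qquad
\mu_{\sigma_2}=2\xi_\mu ,
\end{equation}
and conserve the three asymmetries
\[
n_e:=n_{N_e}+n_{\sigma_\mu}+n_{\sigma_\tau},\qquad
n_\mu:=n_{N_\mu}+n_{\sigma_\mu}+2n_{\sigma_2},\qquad
n_\tau:=n_{N_\tau}+n_{\sigma_\tau}.
\]
A relativistic Weyl fermion has asymmetry $\mu T^2/6$, and a complex scalar has
$\mu T^2/3$. Hence, in flavor-vector notation,
\begin{equation}
\bm n=\frac{T^2}{6}\,G\,\bm\xi,\qquad
G=\begin{pmatrix}5&2&2\\2&11&0\\2&0&3\end{pmatrix}.
\label{eq:G}
\end{equation}

Absorbing one quantum of $\Phi$ through $A$ or $h_{ee}$ changes the three numbers by
$\bm r_1=(2,0,0)$. Absorbing one through $m_0^2$ changes them by
$\bm r_2=(-2,-1,-1)$. At zeroth order in the Dirac couplings, the Boltzmann
equation is
\begin{equation}
\dot{\bm n}+3H\bm n=\sum_{j=1,2}\frac{W_j}{T}
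\left(\dot\Theta-\bm r_j\cdot\bm\xi\right)\bm r_j ,
\label{eq:singlet}
\end{equation}
where $W_j$ is the equilibrium number of absorptions per unit volume and time. For
$c_2>4c_\mu$, Appendix~\ref{app} gives
\begin{equation}
W_1\simeq\frac{A^2T^2}{4\pi^2\sqrt{c_2}}
\left(\frac{\sqrt{c_2}-2\sqrt{c_\mu}}{\sqrt{c_2}+2\sqrt{c_\mu}}\right)^{1/2},\qquad
W_2\sim\frac{3\zeta^2m_0^4}{8\pi^5(c_\tau-c_\mu)^2}.
\label{eq:W}
\end{equation}
The first expression is a leading-order result. The second is an
order-of-magnitude estimate, which will be sufficient. Since $W_1/W_2\propto T^2$,
the two reactions reach equilibrium one after the other.

In the first stage $W_2$ is negligible and $n_\mu=n_\tau=0$. Equation~\eqref{eq:G}
gives $\xi_\mu=-\frac2{11}\xi_e$, $\xi_\tau=-\frac23\xi_e$ and
$n_e=\frac{109}{198}T^2\xi_e$. Thus $\bm\xi$ relaxes to $\dot\Theta\bm x_1$ at the rate
$\Gamma_1$, where
\begin{equation}
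\bm x_1=\left(\tfrac12,-\tfrac1{11},-\tfrac13\right),\qquad
\Gamma_1=\frac{792}{109}\frac{W_1}{T^3}=:3H\left(\frac{T_1}{T}\right)^3 .
\label{eq:stage1}
\end{equation}
In the second stage $\xi_e=\dot\Theta/2$ is maintained, and $n_\mu=n_\tau$ evolves.
Now $11\xi_\mu=3\xi_\tau=6n_\mu/T^2-\dot\Theta$, and the right-hand side of
Eq.~\eqref{eq:singlet} for $n_\mu$ is $-(W_2/T)(2\dot\Theta+\xi_\mu+\xi_\tau)$. Thus
$\bm\xi$ relaxes to $\dot\Theta\bm x_2$ at the rate $\Gamma_2$, where
\begin{equation}
\bm x_2=\left(\tfrac12,-\tfrac37,-\tfrac{11}7\right),\qquad
\Gamma_2=\frac{28}{11}\frac{W_2}{T^3}=:5H\left(\frac{T_2}{T}\right)^5 .
\label{eq:stage2}
\end{equation}
These equations define the constants $T_1$ and $T_2$, and we consider
$\Ts\ll T_2\ll T_1$.

Let $\rho_j$ be the ratio of the evolving density in stage $j$ to its equilibrium
value. Because $\bm\xi$ is linear in $\bm n$, the two stages combine into
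\begin{equation}
\bm\xi=\dot\Theta\left[\rho_1\bm x_1+\rho_2(\bm x_2-\bm x_1)\right].
\label{eq:xi}
\end{equation}
The equilibrium yields scale as $T^2$. With $t:=T_j/T$, the function
$F:=\rho_j/t^2$ therefore obeys
\begin{equation}
\frac{dF}{dt}=p\,t^{p-1}\left(t^{-2}-F\right),\qquad F(0)=0,
\label{eq:F}
\end{equation}
with $p=3$ for $j=1$ and $p=5$ for $j=2$. We need only its integral, which is
computed in Appendix~\ref{app:int}:
\begin{equation}
Z_p:=\int_0^\infty F\,dt=\frac1p\,\Gamma\!\left(\frac1p\right)
\Gamma\!\left(1-\frac2p\right),\qquad Z_3=2.392,\quad Z_5=1.367 .
\label{eq:Z}
\end{equation}

We now turn to the SM sector. Let $Y_\alpha$ be the yield of $L_\alpha-B/3$ carried
by SM particles, so that $Y_B=-\frac{28}{79}\sum_\alpha Y_\alpha$. Appendix~\ref{app:BE}
shows that
\begin{equation}
\frac{d\bm Y}{dz}=K\left\{\frac{w}{z^2}
\left[\rho_1\bm x_1+\rho_2(\bm x_2-\bm x_1)\right]-C\,\bm Y\right\},
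\label{eq:BE}
\end{equation}
where $K=\mathrm{diag}(K_\alpha)$ and
\begin{equation}
K_\alpha=\frac{\gamma\lambda_\alpha^2M_0}{\Ts}\simeq
0.41\left(\frac{\lambda_\alpha}{10^{-7}}\right)^2,\qquad
C_{\alpha\beta}=\frac{\delta_{\alpha\beta}}3+\frac{20}{711}+\frac{q_\alpha q_\beta}{14}.
\label{eq:KC}
\end{equation}
Here $\bm q=(0,1,-1)$, and $\gamma\simeq8\times10^{-3}$ is the rate coefficient of
relativistic right-handed neutrinos. The matrix $C$ applies once the second
reaction and all SM Yukawa couplings are in equilibrium. For $T_2\lesssim10^5\GeV$
this means $T\lesssim T_2$. Its form at earlier times is unimportant, since the
washout accumulated by then is only of order $K_\alpha\Ts/T_2$.

As a check, take $K_\alpha\to\infty$. Then $\bm Y=wC^{-1}\bm x_2$ at $z=1$. The vector
$\bm 1=(1,1,1)$ is an eigenvector of $C$ with eigenvalue $33/79$, and
$\bm1\cdot\bm x_2=-3/2$. This gives $Y_B=\frac{14}{11}w$, so we recover $\eta=1$.

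Light right-handed neutrinos correspond instead to $K_\alpha\lesssim1$. The solution
of Eq.~\eqref{eq:BE} at $z=1$ is
\begin{equation}
\bm Y=w\int_0^1\frac{dz}{z^2}\,e^{-KC(1-z)}K
\left[\rho_1\bm x_1+\rho_2(\bm x_2-\bm x_1)\right].
\end{equation}
The weight $\rho_j/z^2=(T_j/\Ts)^2F(zT_j/\Ts)$ peaks at $z\sim\Ts/T_j\ll1$ and has a
tail $1/z^2$. We may thus set $z=0$ in the exponential, with an error
$O(wK^2\ln(T_1/\Ts))$, and extend the integral to infinity, with an error $O(wK)$.
Neither error contains the large factor $T_j/\Ts$. Using Eq.~\eqref{eq:Z}, we obtain
\begin{equation}
\boxed{\;\eta=\frac{22}{79}\left|\bm1^Te^{-KC}K\,\bm S\right|,\qquad
\bm S=Z_3\frac{T_1}{\Ts}\,\bm x_1+Z_5\frac{T_2}{\Ts}\,(\bm x_2-\bm x_1).\;}
\label{eq:main}
\end{equation}
The sign of $Y_B$ is set by the direction of the rotation. For $K_\alpha\ll1$, the
dominant term is
\begin{equation}
\eta\simeq0.67\,\frac{T_1}{\Ts}
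\left|\frac{K_e}{2}-\frac{K_\mu}{11}-\frac{K_\tau}{3}\right| .
\label{eq:simple}
\end{equation}
By Eq.~\eqref{eq:Mnum}, rescaling all right-handed neutrino masses rescales every
$K_\alpha$ by the same factor. At a fixed scalar potential, $\eta$ is therefore linear
in $M$, in contrast to Eq.~\eqref{eq:ID}, and it is multiplied by $T_1/\Ts$. The
integrals converge at high temperature, so the result is insensitive to when the
rotation began, provided that it began well above $T_1$.

We next relax the condition $R=f$. A circular orbit satisfies
$\dot\Theta^2=\kappa^2(R^2-f^2)$. Define $T_S$ by $|Y_\Theta|s(T_S)=\kappa f^3$, and let
$y:=|\dot\Theta|/\kappa f$. Then
\begin{equation}
R^2=f^2(1+y^2),\qquad y(1+y^2)=(T/T_S)^3 ,
\label{eq:orbit}
\end{equation}
so $R\simeq f$ below $T_S$. Since $W_1\propto R^2$, the source $W_1\dot\Theta$ in
Eq.~\eqref{eq:singlet} depends on the orbit only through $Y_\Theta$. A larger radius
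affects only the relaxation term, whose integral over $T>T_S$ is of order
$(T_1/T_S)^3$. Equation~\eqref{eq:main} therefore holds when $T_S$ is a few times $T_1$
or larger.

In the opposite case of a light radial mode, $\Ts\ll T_S\ll T_2$, production occurs
near $T_S$, where $\rho_1=\rho_2=1$. The source in Eq.~\eqref{eq:BE} is multiplied by
$f^2/R^2$. The formula for $\eta$ still applies, now with
\begin{equation}
\bm S=\frac{\bm x_2}{\Ts}\int_0^\infty\frac{dT}{1+y^2}=1.82\,\frac{T_S}{\Ts}\,\bm x_2 .
\label{eq:light}
\end{equation}
The linear dependence on $M$ thus holds in both cases.

Finally, we evaluate the dark matter abundance. Kinetic misalignment gives
$\rho_\chi/s\simeq m_\chi|Y_\Theta|$ up to a factor of order one~\cite{KMM}, which we
set to unity as in Refs.~\cite{Wada,CJ}. Requiring $\rho_\chi/s=0.44\eV$ and
$Y_B=8.7\times10^{-11}$ in Eq.~\eqref{eq:eta}, we find
\begin{equation}
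|Y_\Theta|\simeq\frac{243}{\eta}\left(\frac{f}{10^8\GeV}\right)^2,\qquad
m_\chi\simeq\eta\times1.8\meV\left(\frac{10^8\GeV}{f}\right)^2 .
\label{eq:DM}
\end{equation}
The single line in the $(m_\chi,f)$ plane found in Ref.~\cite{Wada} is the case
$\eta=1$.

\section{Results}
\label{sec:results}

We examine the benchmark point
\begin{gather}
(\lambda_e,\lambda_\mu,\lambda_\tau)=(2,4,10)\times10^{-8},\qquad
u=40\GeV,\qquad\zeta=0.2,\qquad g'=2\times10^{-4},\nonumber\\
A=0.5\GeV,\qquad m_0=10\GeV,\qquad f=10^8\GeV,\qquad m_S=6~\mathrm{TeV}.
\end{gather}
Equation~\eqref{eq:Mnum} gives
$|M_{ee,e\mu,e\tau,\mu\mu}|=(1.13,\,2.01,\,5.77,\,1.84)\GeV$. The right-handed neutrino
masses are then $1.6$, $5.7$ and $6.7\GeV$, and
$|h_{e\mu,e\tau,\mu\mu}|=(0.050,\,0.144,\,0.046)$. The gauge symmetry is unbroken above
$\sqrt6\,u=98\GeV$.

From Eq.~\eqref{eq:c}, $(c_\mu,c_\tau,c_2)=(0.0044,\,0.068,\,0.067)$. Hence
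$W_1/T^2=0.0139\GeV^2$ and $T_1=2.8\times10^5\GeV$. The estimate of $W_2$ gives
$T_2\simeq10^4\GeV$. We then have
\begin{equation}
K=\mathrm{diag}(0.0164,\,0.0656,\,0.410),\qquad \bm S=(2576,\,-504,\,-1848).
\end{equation}
Expanding the exponential in Eq.~\eqref{eq:main} gives
$\bm1^Te^{-KC}K\bm S=-748+132-12+1-\dots\simeq-627$. Therefore
\begin{equation}
\eta\simeq1.7\times10^2,\qquad Y_\Theta\simeq1.4,\qquad m_\chi\simeq0.3\eV .
\end{equation}
For comparison, Eq.~\eqref{eq:ID} gives only $\eta_{\rm ID}\sim10^{-3}$, even if we
insert the heaviest mass and $\tilde m=0.05\eV$. Table~\ref{tab:compare} compares our
result with that of Ref.~\cite{Wada}.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
\hline
 & Ref.~\cite{Wada} & This work\\
\hline
Singlet scalars & 3 & 4\\
Predicted neutrino parameters & $m_1$ and three phases & $m_1$ and three phases\\
Input $\theta_{23}$ & $+3\sigma$ & best fit\\
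$m_1$ & $0.029\eV$ & $0.0056\eV$\\
$\sum_im_i$ & $0.117\eV$ & $0.066\eV$\\
Benchmark entries of ${\cal M}_R$ & $28$--$123\GeV$ & $1$--$6\GeV$\\
Efficiency $\eta$ & $1$ & $1.7\times10^2$\\
Scaling of $\eta$ at small $M$ & $M^3$ & $M$\\
\hline
\end{tabular}
\caption{Comparison with the global $B-L$ model.}
\label{tab:compare}
\end{table}

The result depends weakly on the singlet-sector rates, since $T_1\propto W_1^{1/3}$
and $T_2\propto W_2^{1/5}$. The $T_2$ term supplies about 8\% of $\eta$, so even a factor
of ten in $W_2$ changes $\eta$ by less than 5\%. The main uncertainties come from
$\gamma$, from thermal mass corrections to $W_1$ and $G$, and from the running of the
couplings. We expect them to amount to a few tens of percent.

We now check the approximations at this point.
\begin{itemize}
\item We have $T_S\simeq3T_1$, so Eq.~\eqref{eq:main} applies.
Equation~\eqref{eq:orbit} gives $|\dot\Theta|/T\le\kappa f/T_S\simeq5\times10^{-3}$. This
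is much smaller than $\sqrt{c_\mu}$ and $\sqrt{c_2}-2\sqrt{c_\mu}$, which justifies
linearizing in $\dot\Theta$.
\item The ratio of the rotation energy to the radiation energy is at most
$|Y_\Theta\dot\Theta|/T<1\%$.
\item The rotation stops when $|\dot\Theta|\simeq m_\chi$. This happens at $T\simeq35\GeV$,
which is below $\Ts$ and satisfies $3H\ll m_\chi$, as kinetic misalignment requires.
\item The fast singlet reactions have rates of order
$10^{-3}|h_{e\mu}h_{e\tau}|^2T\sim5\times10^{-8}\,T$ or larger. A coupling
$|H|^2|\sigma_a|^2$ of order $10^{-3}$ maintains thermal contact with the SM without
transferring any asymmetry. Both are faster than the expansion for
$T\lesssim10^8\GeV$, which is far above $T_1$.
\end{itemize}

We next discuss the observational constraints. The value $m_1=0.0056\eV$ satisfies
the bound of $0.023\eV$. Reference~\cite{DESI} also quotes $\sum_im_i<0.0642\eV$ in
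$\Lambda$CDM when oscillation data are not imposed, and $\sum_im_i<0.163\eV$ with
evolving dark energy. Our sum lies $0.002\eV$ above the first of these, and only
$0.007\eV$ above the minimum allowed by oscillations.

The majoron decays to light neutrinos with the width
\begin{equation}
\Gamma_\chi\simeq\frac{m_\chi}{16\pi f^2}\sum_{\alpha,\beta}
\left|(\tilde x_\alpha+\tilde x_\beta)({\cal M}_\nu)_{\alpha\beta}\right|^2
\simeq\frac{m_\chi}{16\pi f^2}\times0.013\eV^2 .
\end{equation}
Here $\tilde{\bm x}=(\frac12,-\frac13,-\frac53)$ lists the lepton charges under
$X/2+\frac23(L_\mu-L_\tau)$, the combination orthogonal to the mode absorbed by $Z'$.
The lifetime is $8\times10^{22}$~s, four orders of magnitude above the limit of about
$250$~Gyr~\cite{lifetime}.

Majorons are also produced thermally by $N_i\leftrightarrow N_j\chi$, with a width of
order $M^3/16\pi f^2$. This reaction decouples at $T\sim M_3/10\sim0.6\GeV$, where the
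entropy degrees of freedom number about 60. We estimate
$\Delta N_{\rm eff}\simeq\frac47(10.75/60)^{4/3}\simeq0.06$, below the 95\% C.L.\ limit of
$0.107$~\cite{GH}. These thermal majorons make up about 0.3\% of the dark matter.

The gauge boson has $m_{Z'}=28$~MeV, and its coupling lies below the NA64$\mu$
limit~\cite{NA64}. Its contribution to the muon anomalous magnetic moment is smaller
than $g'^2/8\pi^2=5\times10^{-10}$. This is compatible with the present difference
between experiment and the SM, $(3.8\pm6.3)\times10^{-10}$~\cite{WP}. The right-handed
neutrinos decay to $\nu Z'$ with a width of order $g'^2m_\nu M^2/16\pi m_{Z'}^2$. Their
lifetimes are of order $10^{-8}$~s or shorter, so they do not affect nucleosynthesis.

Still lighter right-handed neutrinos remain efficient. Halving every
$\lambda_\alpha$ gives masses of $0.4$--$1.7\GeV$ and $\eta\simeq50$. The majoron then
decouples near the QCD crossover, and $\Delta N_{\rm eff}$ approaches its limit. The
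lower end of the mass range is thus set by dark radiation rather than by the baryon
asymmetry.

\section{Summary and Discussions}

We have constructed a gauged $\Umt$ model in which a rotating majoron produces the
baryon asymmetry in the symmetric phase and later becomes dark matter. Its
flavor-dependent global symmetry enforces a two-zero texture with
$\sum_im_i\simeq0.066\eV$, using the smallest number of singlet scalars that can do so
in this setting. The interactions of these scalars make the asymmetry freeze in far
above the electroweak scale. The efficiency is given by Eq.~\eqref{eq:main}. For
GeV-scale right-handed neutrinos it can exceed the equilibrium value by two orders
of magnitude, and the inverse-decay estimate by five.

The model predicts normal ordering, $m_\beta\simeq10\meV$, and a definite relation
between $\delta$ and $\theta_{23}$. The light-neutrino contribution to neutrinoless
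double beta decay vanishes at tree level. The benchmark point also gives dark
radiation within a factor of two of the present bound.

We have not derived the initial state of the rotation. In the notation of
Ref.~\cite{Wada}, the quartic-potential yield obtained there reproduces our
$Y_\Theta$ for $\epsilon\simeq0.5$ and $S_i\simeq0.6M_{\rm pl}$, within the quoted
inflationary bound on $\kappa$. The operator that starts the rotation must then differ
from the one that dominates $m_\chi$. Damping the radial oscillations requires an
additional $X$-conserving coupling of $\Phi$ to the plasma; see Ref.~\cite{LA} for
such thermalization mechanisms. We have assumed this damping, and we have not
studied isocurvature perturbations or the fragmentation of the condensate.

\appendix
\section{Derivation of Boltzmann equations in the majoron background}
\label{app}

\subsection{Detailed balance and chemical potentials}
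\label{app:BE}

On microscopic time scales $\dot\Theta$ is constant, and absorbing one quantum of
$\Phi$ supplies the energy $\dot\Theta$. For Bose--Einstein and Fermi--Dirac
distributions, the ratio of the forward and backward rates is then
\begin{equation}
\exp\frac{\dot\Theta+\sum\mu_{\rm in}-\sum\mu_{\rm out}}{T}
=\exp\frac{\dot\Theta-\bm r_j\cdot\bm\xi}{T}.
\end{equation}
To first order the net rate is $W_j(\dot\Theta-\bm r_j\cdot\bm\xi)/T$, which gives
Eq.~\eqref{eq:singlet}.

The Dirac couplings do not involve $\Phi$. The three $N_\alpha$ have different
unbroken gauge charges and cannot oscillate into one another. The same argument
therefore gives
\begin{equation}
s\dot Y_\alpha=\frac{\gamma\lambda_\alpha^2T^3}{6}
\left(\xi_\alpha-\mu_{\ell_\alpha}-\mu_H\right),\qquad
\gamma:=\frac{12}{T^4}\int\frac{d^3k}{(2\pi)^3}\,\Gamma_N(k)f_F(1-f_F),
\label{eq:dirac}
\end{equation}
where $\lambda_\alpha^2\Gamma_N(k)$ is the equilibration rate of a relativistic
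$N_\alpha$ in the SM plasma. This rate has been computed including Higgs decays and
gauge and top-quark scatterings~\cite{rates}. It corresponds to $\gamma\sim10^{-2}$,
with a slow temperature dependence. We adopt the constant $\gamma=8\times10^{-3}$,
appropriate to $T\sim10^6\GeV$. The thermal masses of $N_\alpha$ are small compared with
those of $\ell$ and $H$, and we neglect their effect on $\gamma$.

The SM chemical potentials follow from the standard equilibrium
conditions~\cite{HT}. Let $\mu_L:=\sum_\alpha\mu_{\ell_\alpha}$. Sphalerons impose
$9\mu_Q+\mu_L=0$, and hypercharge neutrality imposes $6\mu_Q-2\mu_L+14\mu_H=0$. Hence
$\mu_H=\frac4{21}\mu_L$. In units of $T^2/6$, the densities are $B=12\mu_Q$ and
$L_\alpha=3\mu_{\ell_\alpha}-\mu_H$. Thus
$D_\alpha:=6sY_\alpha/T^2=3\mu_{\ell_\alpha}+\frac{16}{63}\mu_L$, and
\begin{equation}
\mu_{\ell_\alpha}+\mu_H=\frac{D_\alpha}3+\frac{20}{711}\sum_\beta D_\beta,\qquad
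B=-\frac{28}{79}\sum_\beta D_\beta .
\label{eq:SM}
\end{equation}

The SM asymmetry also acts back on the singlet sector. When both reactions are in
equilibrium, the conditions $\bm r_j\cdot\bm\xi=\dot\Theta$ give
$\bm\xi=\dot\Theta\bm x_2+\mu'\bm q$ for some $\mu'$. The total $\Umt$ charge must vanish:
$\bm q^TG\bm\xi+\bm q\cdot\bm D=0$. Since $\bm q^TG\bm x_2=0$ and $\bm q^TG\bm q=14$, we get
$\mu'=-\bm q\cdot\bm D/14$. We add $\mu'\bm q$ to Eq.~\eqref{eq:xi} and insert the sum,
together with Eq.~\eqref{eq:SM}, into Eq.~\eqref{eq:dirac}. Using
$\dot z=Hz=T\Ts/M_0$, we obtain Eqs.~\eqref{eq:BE} and~\eqref{eq:KC}.

\subsection{Interaction rates in the singlet sector}

The coupling $A$ absorbs a quantum of $\Phi$ in $\sigma_2\to\sigma_\mu\sigma_\mu$ and in
$\bar\sigma_\mu\bar\sigma_\mu\to\bar\sigma_2$. Each process has the amplitude $2A$ and a
symmetry factor $1/2$. Let $m=\sqrt{c_2}\,T$, $E$ and $k$ be the mass, energy and
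momentum of $\sigma_2$, and let $\beta=(1-4c_\mu/c_2)^{1/2}$. The one-body and two-body
phase spaces are $k\,dE/4\pi^2$ and $dE'/8\pi k$. Therefore
\begin{equation}
W_1=\frac{A^2}{8\pi^3}\int_m^\infty dE\int_{(E-\beta k)/2}^{(E+\beta k)/2}dE'\,
f_B(E)\,[1+f_B(E')]\,[1+f_B(E-E')] .
\end{equation}
This scales exactly as $T^2$. For $m\ll T$ it is dominated by $E\sim m$, where the
integrand is $T^3/[EE'(E-E')]$. With $x=k/E$ and one integration by parts, the double
integral becomes
\begin{align}
T^3\int_m^\infty\frac{2\,dE}{E^2}\ln\frac{1+\beta x}{1-\beta x}
&=\frac{4\beta T^3}{m}\int_0^1\frac{\sqrt{1-x^2}}{1-\beta^2x^2}\,dx\nonumber\\
&=\frac{2\pi T^3}{m}\,\frac{1-\sqrt{1-\beta^2}}{\beta}.
\end{align}
This gives $W_1$ in Eq.~\eqref{eq:W}, up to relative corrections of order $m/T$.
Helicity flips of $N_e$ through $M_{ee}$ add a term of order
$(|h_{e\mu}|^2+|h_{e\tau}|^2)|M_{ee}|^2T^2/16\pi^3$, up to a logarithm. It has the same
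$\bm r_1$ and the same scaling with $T$, and it is of order 1\% of $W_1$ at the
benchmark point.

The coupling $m_0^2$ mixes $\sigma_\tau$ with $\sigma_\mu^*$ by the angle
$\vartheta=m_0^2/[(c_\tau-c_\mu)T^2]$. The dominant quartic term
$\zeta|\sigma_\tau|^4$ then induces $2\to2$ scatterings with the amplitude
$4\zeta\vartheta$. There are four channels,
\[
\sigma_\mu\sigma_\tau\to\sigma_\tau\bar\sigma_\tau,\quad
\sigma_\tau\bar\sigma_\tau\to\bar\sigma_\tau\bar\sigma_\mu,\quad
\sigma_\mu\bar\sigma_\tau\to\bar\sigma_\tau\bar\sigma_\tau,\quad
\sigma_\tau\sigma_\tau\to\sigma_\tau\bar\sigma_\mu,
\]
with symmetry factors $1,1,\frac12,\frac12$. For massless particles with
Maxwell--Boltzmann statistics, a constant amplitude ${\cal A}$ gives the rate density
$|{\cal A}|^2T^4/128\pi^5$. The sum is $3\zeta^2\vartheta^2T^4/8\pi^5$, which is the
estimate in Eq.~\eqref{eq:W}. Bose enhancement and thermal masses change its
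coefficient but not its scaling with $T$.

\subsection{Integrals of the source term}
\label{app:int}

The solution of Eq.~\eqref{eq:F} is
$F(t)=p\int_0^tdt'\,t'^{\,p-3}\exp(t'^{\,p}-t^p)$. Substituting $t'=xt$ and exchanging
the integrals of the positive integrand, we find for $p>2$
\begin{align}
Z_p&=p\int_0^1dx\,x^{p-3}\int_0^\infty dt\,t^{p-2}e^{-t^p(1-x^p)}\nonumber\\
&=\Gamma\!\left(1-\tfrac1p\right)\int_0^1dx\,x^{p-3}(1-x^p)^{1/p-1}
=\tfrac1p\,\Gamma\!\left(\tfrac1p\right)\Gamma\!\left(1-\tfrac2p\right).
\end{align}
For Eq.~\eqref{eq:light}, we use $T=T_S[y(1+y^2)]^{1/3}$ and integrate by parts:
\begin{equation}
\int_0^\infty\frac{dT}{1+y^2}=2T_S\int_0^\infty\frac{y^{4/3}\,dy}{(1+y^2)^{5/3}}
=\frac{\Gamma(7/6)\,\Gamma(1/2)}{\Gamma(5/3)}\,T_S=1.82\,T_S .
\end{equation}

\begin{thebibliography}{99}
\small
\bibitem{seesaw} P.~Minkowski, Phys.\ Lett.\ B {\bf 67} (1977) 421;
T.~Yanagida, Conf.\ Proc.\ C {\bf 7902131} (1979) 95;
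M.~Gell-Mann, P.~Ramond, and R.~Slansky, Conf.\ Proc.\ C {\bf 790927} (1979) 315;
R.~N.~Mohapatra and G.~Senjanovic, Phys.\ Rev.\ Lett.\ {\bf 44} (1980) 912.
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B {\bf 174} (1986) 45.
\bibitem{mutau} R.~Foot, Mod.\ Phys.\ Lett.\ A {\bf 6} (1991) 527;
X.-G.~He, G.~C.~Joshi, H.~Lew, and R.~R.~Volkas, Phys.\ Rev.\ D {\bf 44} (1991) 2118.
\bibitem{AHK} T.~Araki, J.~Heeck, and J.~Kubo, arXiv:1203.4951.
\bibitem{AHN} K.~Asai, K.~Hamaguchi, and N.~Nagata, arXiv:1705.00419.
\bibitem{EIM} S.~Eijima, M.~Ibe, and K.~Murai, arXiv:2303.09751.
\bibitem{Wada} J.~Wada, {\em Majoron-Driven Leptogenesis in Gauged $\Umt$ Model},
arXiv:2404.10283.
\bibitem{spont} A.~G.~Cohen and D.~B.~Kaplan, Phys.\ Lett.\ B {\bf 199} (1987) 251;
M.~Ibe and K.~Kaneta, arXiv:1504.04125.
\bibitem{CJ} E.~J.~Chun and T.~H.~Jung, {\em Leptogenesis driven by a Majoron},
arXiv:2311.09005.
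\bibitem{KMM} R.~T.~Co, L.~J.~Hall, and K.~Harigaya, arXiv:1910.14152;
R.~T.~Co and K.~Harigaya, arXiv:1910.02080;
C.-F.~Chang and Y.~Cui, arXiv:1911.11885.
\bibitem{SZ} Y.~Shao and Z.-h.~Zhao, {\em Scalar-assisted low-scale leptogenesis in
the gauged $\Umt$ model}, arXiv:2612.41710.
\bibitem{DESI} W.~Elbers {\em et al.} (DESI Collaboration), arXiv:2503.14744.
\bibitem{Ibe} M.~Ibe, S.~Shirai, and K.~Watanabe, arXiv:2503.01399;
M.~Ibe, J.~Miyamoto, and S.~Shirai, arXiv:2607.06102.
\bibitem{BDM} D.~Borah, A.~Dasgupta, and D.~Mahanta, arXiv:2106.14410.
\bibitem{later} E.~J.~Chun, H.~M.~Lee, and J.-H.~Song, arXiv:2512.06413;
H.~Takahashi and J.~Wada, arXiv:2601.01849;
A.~Datta, H.~M.~Lee, and J.-H.~Song, arXiv:2608.12497;
E.~J.~Chun, T.~H.~Jung, and J.~Sun, arXiv:2609.07130.
\bibitem{FGM} P.~H.~Frampton, S.~L.~Glashow, and D.~Marfatia, hep-ph/0201008;
H.~Fritzsch, Z.-z.~Xing, and S.~Zhou, arXiv:1108.4534.
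\bibitem{DGT} P.~B.~Denton, J.~Gehrlein, and H.~Truelson, arXiv:2606.05291.
\bibitem{inverse} L.~Lavoura, hep-ph/0411232;
L.~Singh, M.~Kashav, and S.~Verma, arXiv:2207.08415.
\bibitem{BCHP} P.~Barnes, R.~T.~Co, K.~Harigaya, and A.~Pierce,
{\em Lepto-axiogenesis with light right-handed neutrinos}, arXiv:2402.10263.
\bibitem{Dirac} S.~Chakraborty, T.~H.~Jung, and T.~Okui, arXiv:2108.04293;
M.~Berbig, arXiv:2307.14121.
\bibitem{nufit} I.~Esteban {\em et al.}, arXiv:2410.05380; NuFIT~6.1,
\url{http://www.nu-fit.org}, with values as quoted in Ref.~\cite{SZ}.
\bibitem{lifetime} T.~Simon, G.~Franco~Abell\'an, P.~Du, V.~Poulin, and Y.~Tsai,
arXiv:2203.07440.
\bibitem{GH} S.~Goldstein and J.~C.~Hill, arXiv:2603.13226.
\bibitem{NA64} NA64 Collaboration, arXiv:2401.01708.
\bibitem{WP} R.~Aliberti {\em et al.}, arXiv:2505.21476.
\bibitem{LA} R.~T.~Co, N.~Fernandez, A.~Ghalsasi, L.~J.~Hall, and K.~Harigaya,
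arXiv:2006.05687.
\bibitem{rates} D.~Besak and D.~B\"odeker, arXiv:1202.1288;
J.~Ghiglieri and M.~Laine, arXiv:1703.06087;
P.~Hern\'andez, J.~L\'opez-Pav\'on, N.~Rius, and S.~Sandner, arXiv:2207.01651.
\bibitem{HT} J.~A.~Harvey and M.~S.~Turner, Phys.\ Rev.\ D {\bf 42} (1990) 3344.
\end{thebibliography}

\end{document}
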